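\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}{Question}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}

\title{A linear extension operator for $k$-regulous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

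\begin{document}
\maketitle

\begin{abstract}
For a non-singular real affine variety of any dimension we construct a single linear operator which extends $k$-regulous functions to an ambient variety, for all $k$ at once. The operator is continuous in every $\CC^k$ topology, is positive, and takes regular functions to regular functions. For $k=0$ a positive linear extension operator exists on every variety. For each $k\geq1$ we exhibit a singular plane curve which has no continuous one.
\end{abstract}

\section{Introduction}

\emph{Throughout, a variety is a non-empty real affine variety in the sense of \cite{BCR}, not necessarily irreducible. We write $\RR(X)$ for its ring of regular functions. Spaces of $\CC^k$ functions carry the topology of locally uniform convergence of the derivatives of order at most $k$.}

\begin{defi}
A function $f$ on a Euclidean open subset of a non-singular variety $X$ is \emph{rational} if $qf=p$ for some $p,q\in\RR(X)$, with $q$ not identically zero on any irreducible component. Rational functions of class $\CC^k$ on $X$ are called \emph{$k$-regulous}. They form a ring $\RR^k(X)$.
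\end{defi}

We allow $k=\infty$, in which case $\RR^\infty(X)=\RR(X)$ by \cite{Kucharz}.

The extension problem for these functions goes back to \cite{FHMM}. Koll\'ar and Nowak \cite{KN} solved it for $k=0$. Banecki proved that every $k$-regulous function on a non-singular variety extends to an ambient variety, first in dimension two \cite{B1} and later in all dimensions \cite{B2}. In all three papers the construction starts from a denominator of the given function. The extension therefore does not depend linearly on the function.

The classical extension theorems have stronger versions of this kind. Tietze's theorem can be realised by a positive linear operator \cite{Dugundji}. Continuous linear extension operators for differentiable functions were constructed in \cite{Whitney,Fefferman,Pawlucki}, and Stein's operator for Lipschitz domains \cite{Stein} serves all orders of smoothness simultaneously. These operators are built from cut-off functions, so they destroy rationality. Our main result is that linearity, continuity, positivity and independence of $k$ can all be had together with rationality.

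\begin{thmABC}\label{thmA}
Let $X$ be a closed non-singular subvariety of a non-singular variety $Y$. There is a linear operator $E:\CC^0(X)\to\CC^0(Y)$ satisfying $Ef|_X=f$, with the following properties.
\begin{enumerate}
\item $E$ maps $\RR^k(X)$ into $\RR^k(Y)$ for every $k=0,1,\dots,\infty$.
\item $E$ maps $\CC^k(X)$ continuously into $\CC^k(Y)$ for every such $k$, and it takes analytic functions to analytic functions.
\item There are continuous maps $x_1,\dots,x_N:Y\to X$ and functions $w_1,\dots,w_N\geq0$ on $Y$ with sum $1$, such that
\[
Ef(y)=\sum_{j=1}^N w_j(y)f(x_j(y))\quad\text{for all $f$ and $y$.}
\]
\end{enumerate}
\end{thmABC}

In particular $E$ preserves suprema and infima, and it extends a $k$-regulous map into a convex set to a $k$-regulous map into the same set. The theorem contains the extension theorems of \cite{B1,B2}, and its proof does not use them. As far as we know, the existence of a continuous linear extension operator is new even for regular functions.

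It is natural to ask whether $X$ has to be non-singular. The answer depends on $k$. Following \cite{KN}, a function on an arbitrary variety is \emph{hereditarily rational} if its restriction to every irreducible subvariety is regular on a non-empty Zariski open subset of that subvariety.

\begin{thmABC}\label{thmB}
For every closed subvariety $X\subset\R^m$ there is a continuous positive linear extension operator $E:\CC^0(X)\to\CC^0(\R^m)$, with $E1=1$, which takes continuous hereditarily rational functions to $\RR^0(\R^m)$.
\end{thmABC}

\begin{thmABC}\label{thmC}
Let $1\leq k<\infty$. The curve $X=\{y^3=x^{3k+1}\}$ is a $\CC^k$ submanifold of $\R^2$, but no linear extension operator $\RR(X)\to\RR^k(\R^2)$ is continuous in the $\CC^k$ topologies.
\end{thmABC}

The idea behind Theorem \ref{thmA} is as follows. The nearest point retraction onto $X$ is algebraic, and a sum of values of $f$ over all its conjugates is rational. However, some conjugates are usually non-real points, where $f$ may have poles. We construct instead a multivalued algebraic retraction of the whole space onto $X$ \emph{all of whose values are real}. The operator $E$ is a weighted trace along it.

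\section{Preliminaries}

\subsection{Rational functions, traces and residues}

The first lemma is a local form of a result of \cite{KN}.

\begin{lem}\label{strata}
Let $f$ be a continuous rational function on an open subset $\Omega$ of a non-singular irreducible variety $X$. Then $X$ is a finite union of Zariski locally closed sets $X_i$ such that $f$ agrees on $X_i\cap\Omega$ with a regular function on $X_i$.
\end{lem}
\begin{proof}
Write $qf=p$, and choose finitely many regular vector fields spanning all tangent spaces. The Zariski closed sets $\{\ord q\geq j\}$ are empty for large $j$. If $q$ has order $j$ at $x\in\Omega$, then $p-f(x)q=(f-f(x))q$ has order greater than $j$ there. Hence $Lp(x)=f(x)Lq(x)$ for every composition $L$ of $j$ of the vector fields. Take the sets $\{\ord q\geq j,\ Lq\neq0\}$.
\end{proof}

Consequently the composition of a continuous rational function with a regular map is rational.

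\begin{obs}\label{trace}
Let $W$ be finite and flat over a localisation of $\R[y_1,\dots,y_n]$. Suppose that its fibres over a non-empty open set $\Omega\subset\R^n$ are reduced and consist of real points only. If a function on these fibres agrees generically with a rational function on each irreducible component of $W$, then its sum over the fibres agrees generically with a rational function of $y$, namely the trace.
\end{obs}

We also use the continuity principle for local residues \cite[Chapter 5, Section 1]{GH}.

\begin{lem}\label{residue}
Let $F(y,\zeta)\in\C^l$ and $\beta(y,\zeta)\in\C$ be holomorphic near $(y_0,\zeta_0)\in\C^n\times\C^l$, and let $\zeta_0$ be an isolated zero of $F(y_0,\cdot)$. There is a holomorphic function of $y$ near $y_0$ which equals the sum of $\beta/\det(\partial F/\partial\zeta)$ over the zeros of $F(y,\cdot)$ near $\zeta_0$, whenever these zeros are simple.
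\end{lem}

\subsection{Definitions}

\begin{defi}
Let $X$ be a non-singular variety and let $\Omega\subset\R^n$ be open. A linear map $E:\CC^0(X)\to\CC^0(\Omega)$ is an \emph{averaging operator} if it has properties 2 and 3 of Theorem \ref{thmA} with $\Omega$ in place of $Y$, and $Ef$ is rational for every $f\in\RR^0(X)$. The maps $x_j$ are its \emph{nodes}.
\end{defi}

\begin{defi}
Regular functions $a_1,\dots,a_p$ on a non-singular variety are \emph{transverse} if, at each point, those of them which vanish have linearly independent differentials.
\end{defi}

Most of the paper is devoted to the following compact version of Theorem \ref{thmA}.

\begin{thm}\label{compact}
Let $M\subset\R^n$ be a compact non-singular irreducible variety of positive dimension, lying in the interior of a closed ball $B$. Let $a_1,\dots,a_p$, $p\geq0$, be polynomials which are transverse on $M$. Put
\[
D=M\cap\{a_1\cdots a_p=0\},\qquad X=M\setminus D.
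\]
There is an averaging operator $E$ from $X$ to $(\operatorname{int}B)\setminus D$ with $Ef|_X=f$. Its nodes extend to continuous maps $x_j:B\to M$, and $x_j(y)\in D$ implies $x_j(y)=y$.
\end{thm}

\subsection{Plan of the paper}

Section \ref{model} describes an explicit branched covering of $B$ with real fibres, whose total space retracts continuously onto $M$. In Section \ref{curves} we make the retraction algebraic. This creates unwanted conjugates, and we place them on a family of curves over $B$ which also carries many real divisors. In Section \ref{moving} we use linear equivalence on these curves to trade the unwanted points for real ones. In Section \ref{weights} we define the weights and prove Theorem \ref{compact}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{singular}.

We first deduce the main result.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{strata} we may assume $Y=\R^m$. It suffices to find an averaging operator with $Ef|_X=f$, since property 1 then follows. For use in Section \ref{singular} we fix $\rho\in\RR(\R^m)$ and require in addition that
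\begin{equation}\label{proper}
\text{each $\rho\circ x_j$ is bounded on every set on which $\rho$ is bounded.}
\end{equation}
Put $\rho'=1/(1+\rho^2)$.

\emph{Step 1.} The irreducible components $X_i$ of $X$ are disjoint. So there are regular functions $\chi_i\geq0$ on $\R^m$ with sum $1$ and $\chi_i=1$ on $X_i$. Operators $E_i$ for the components give the operator $f\mapsto\sum\chi_iE_i(f|_{X_i})$. Thus we may always pass to components. The case of a point is trivial.

\emph{Step 2.} Suppose that $X$ is isomorphic to a set $M\setminus D$ as in Theorem \ref{compact}, and that $\rho'|_X$ extends regularly to $M$. Take an embedding $M\subset\R^{n-2}$ and extend the map $X\to M$ to a regular map $\psi_0:\R^m\to\R^{n-2}$.

There is a polynomial $h\geq0$ with zero set $X$ such that $\psi_0/(1+h)$ is bounded. Indeed, let $h_0\geq0$ be any polynomial with zero set $X$. For large $c$ the closed semialgebraic set $\{|\psi_0|\geq c\}$ misses $X$, so $|\psi_0|/h_0$ has polynomial growth on it \cite[Proposition 2.6.2]{BCR}. Take $h=h_0(1+|y|^2)^j$ with $j$ large.

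Embed $M$ in $\R^n$ by $x\mapsto(x,\rho'(x),0)$ and put
\[
\psi=\Big(\frac{\psi_0}{1+h},\ \rho',\ \frac h{1+h}\Big):\R^m\to\R^n.
\]
This map is regular and bounded, it misses $D$, and on $X$ it is the given isomorphism. Apply Theorem \ref{compact} with a large ball, and compose the extended functions with $\psi$. To check \eqref{proper}, suppose that $\rho'(x_j(\psi(y_\nu)))\to0$. We may assume $\psi(y_\nu)\to b\in B$. Then $\rho'(x_j(b))=0$, so $x_j(b)\in D$ and $x_j(b)=b$. Hence $\rho'(y_\nu)\to0$.

\emph{Step 3.} Let $X$ be irreducible of positive dimension. By resolution of singularities \cite{Hironaka}, $X$ is the complement in a compact non-singular variety $M$ of non-singular hypersurfaces $D_1,\dots,D_p$ with normal crossings, and we may assume that $\rho'$ is regular on $M$. Let $g_l$ be a vector of generators of the ideal of $D_l$. This ideal is locally principal, so the line $\R g_l(x)$ extends regularly to all $x\in M$.

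Let $M'$ be the set of tuples $(x,\omega_1,\dots,\omega_p)$, where $\omega_l$ is a unit vector in the $l$-th line. It is a compact non-singular variety, and the functions $a_l=\langle\omega_l,g_l\rangle$ are transverse on it. The complement of their zeros is isomorphic to
\[
X'=\{(x,a)\in X\times\R^p:\ a_l^2=|g_l(x)|^2\text{ for all }l\}.
\]
After clearing denominators of the $a_l$, Steps 1 and 2 give an operator $E'$ for $X'\subset\R^{m+p}$. Extend $|g_l|^2$ from $X$ to a positive function $h_l\in\RR(\R^m)$, and set
\[
Ef(y)=2^{-p}\sum_{\pm}E'(f\circ\mathrm{pr})\big(y,\pm\sqrt{h_1(y)},\dots,\pm\sqrt{h_p(y)}\big),
\]
where $\mathrm{pr}:X'\to X$ is the projection. This operator preserves rationality by Lemma \ref{strata} and Observation \ref{trace}. It inherits the other properties from $E'$.
\end{proof}

\section{A model covering}\label{model}

\emph{Until the end of Section \ref{weights} we keep the data of Theorem \ref{compact}. Smooth means $\CC^\infty$.}

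Cover $M$ by finitely many smooth charts onto open cubes centred at zero, in which each of $a_1,\dots,a_p$ is either a coordinate or nowhere zero. Extend the list to $a=(a_1,\dots,a_J)$, $J>p$, by functions $y_i-c$ which do not vanish identically on $M$. If their zero sets form a fine enough grid, then for each $\ep\in\{\pm1\}^J$ the cell
\[
M_\ep=\{x\in M:\ \ep_ia_i(x)\geq0\text{ for all }i\}
\]
lies in one of the charts, which we denote by $O_\ep$.

Let $Q$ be the sum of squares of generators of the ideal $\I(M)\subset\R[y]$. For $z=(y,\lambda)\in\R^n\times\R^J$ put
\[
U_0(z)=Q(y)+\frac{|\lambda-a(y)|^2}{16J},\qquad \Delta=\{(x,a(x)):x\in M\}.
\]
Since $M$ is non-singular, $\sqrt{U_0}$ is comparable on compact sets with the distance to $\Delta$. Moreover $|\nabla_\lambda U_0|\leq\frac12\sqrt{U_0/J}$.

\begin{lem}\label{sheets}
Let $U\geq0$ be a smooth function on $B\times\R^J$ with $|\nabla_\lambda U|\leq\sqrt{U/J}$. For all $y\in B$ and $\ep\in\{\pm1\}^J$ the system
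\begin{equation}\label{system}
\lambda_i=\ep_i\sqrt{a_i(y)^2+U(y,\lambda)},\qquad 1\leq i\leq J,
\end{equation}
has exactly one solution $z_\ep(y)=(y,\lambda)$. It depends continuously on $y$, and on $U$ in the uniform norm. Solutions with different $\ep$ can coincide only where $U=0$. Where $U>0$, the map $z_\ep$ is smooth and
\[
\kappa:=1-\sum_i\frac{\partial_{\lambda_i}U}{2\lambda_i}\in\Big[\frac12,\frac32\Big].
\]
\end{lem}
\begin{proof}
The right-hand side of \eqref{system} is a $\frac12$-Lipschitz map of $\lambda\in\R^J$, and $|\lambda_i|\geq\sqrt U$ at a solution. Apply the contraction principle, the implicit function theorem and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{symbols}
Suppose in addition that $U_0/2\leq U\leq2U_0$, and put $\varrho_\ep=\sqrt{U\circ z_\ep}$. On the set $\{\varrho_\ep>0\}$ we have
\[
|\partial^\alpha z_\ep|\leq C_\alpha\varrho_\ep^{1-|\alpha|}\quad(|\alpha|\geq1),\qquad
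|\partial^\alpha(b\circ z_\ep)|\leq C_\alpha\varrho_\ep^{-|\alpha|}\quad(|\alpha|\geq0).
\]
Here $b$ is any of the functions $a_i/\lambda_i$, $b_0$, $b_1/\lambda_i$, $b_2/U$, where $b_j$ is smooth near $z_\ep(B)$ and vanishes to order at least $j$ on $\Delta$.
\end{lem}
\begin{proof}
Fix $y_1$ with $\varrho=\varrho_\ep(y_1)>0$ and substitute $z=z_\ep(y_1)+\varrho z'$, where $z'=(y',\lambda')$. All bounds below are at $z'=0$ and are uniform in $y_1$.

The number $\varrho$ is bounded and comparable with the distance from $z_\ep(y_1)$ to $\Delta$. Hence $b_j/\varrho^j$ and each of its $z'$-derivatives are bounded. This applies to $\hat U=U/\varrho^2$, whose value is $1$. The derivatives of positive order of $\hat a_i=a_i/\varrho$ are bounded too. Each derivative of positive order of $\Phi(\hat a,\hat U)=\sqrt{\hat a^2+\hat U}$ is bounded on the line $\hat U=1$.

The system now reads $\lambda_i'=\ep_i\Phi(\hat a_i,\hat U)+\mathrm{const}$, and the $\lambda'$-derivative of its right-hand side has norm at most $\frac12$. Implicit differentiation bounds each derivative of $\lambda'$ with respect to $y'$. This is the first estimate. The second follows by the chain rule, because $a_i/\lambda_i=\ep_i\partial_1\Phi$ and $\varrho/\lambda_i=2\ep_i\partial_2\Phi$ along the solution.
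\end{proof}

Let $\Lambda$ be the localisation of $\R[y]$ at the polynomials without zeros in $B$, and let $S=\Spec\Lambda$. The closed points of $S$ are exactly the points of $B$, and $\Lambda/\I(M)\Lambda=\RR(M)$. Define $\Gamma\subset\mathbb A^J_S$, and two functions on it, by
\[
\Gamma:\ \lambda_1^2-a_1^2=\dots=\lambda_J^2-a_J^2,\qquad u=\lambda_1^2-a_1^2,\qquad t=u-U_0 .
\]
The relations $\lambda_i^2=a_i^2+U_0+t$ can be solved for the $\lambda_i^2$ in terms of expressions of degree at most one in $\lambda$. So $\OO(\Gamma)$ is a free $\Lambda[t]$-module whose basis consists of the $2^J$ square-free monomials in $\lambda$. Homogenising the equations in $\lambda$ gives a family of curves $\bar\Gamma\subset\PP^J_S$, and $t$ extends to a finite morphism $\bar\Gamma\to\PP^1_S$.

Apply Lemma \ref{sheets} to $U=U_0+\tau$. For $\tau>0$ the fibre $\Gamma_{y,\tau}$ over $y\in B$, $t=\tau$ consists of the $2^J$ distinct real solutions. By flatness and continuity, the fibre for $\tau=0$ is also supported on the real solutions. Thus
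\[
K=\{z\in\Gamma(\R):\ y\in B,\ 0\leq t\leq2\}
\]
is the union of $2^J$ sheets $K_\ep\cong B\times[0,2]$. Different sheets meet only in $\Delta$, and $K_\ep\cap\Delta$ is the copy of the cell $M_\ep$.

\section{A family of curves}\label{curves}

\subsection{Complete intersections with only real points}

For curves, statements like the next one are known from \cite{Scheiderer}. We use the same kind of argument with the Jacobian.

\begin{lem}\label{ci}
Let $V\subset\PP^L$ be a smooth geometrically irreducible projective $\R$-scheme of dimension $n$ with $V(\R)\subset\R^L$. Let $V_0\subset V$ be Zariski open and dense, and let a non-empty finite family of non-empty open subsets of $V(\R)$ be given. For arbitrarily large $d$ there are $n$ real forms of degree $d$ whose common zeros on $V(\C)$ are simple and real, lie in $V_0$, and meet each of the given sets.
\end{lem}
\begin{proof}
Choose forms $s_1,\dots,s_{n-1}$ of high degree which vanish transversally at one point of each given set, and perturb them generically. By Bertini's theorem they cut out a smooth geometrically irreducible curve $C$, of genus $g$ say, which meets $V_0$ and all the given sets. Let $H$ be a hyperplane section of $C$.

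Choose a reduced divisor $P$ of real points of $C\cap V_0$ which meets each given set and has degree $b\deg H>2g$. The Abel--Jacobi map is a submersion at $P$. So, as the points of $P$ move along $C(\R)$, the class of $P-bH$ fills an open subset of the real Jacobian. In this compact abelian Lie group the torsion points are dense. We may therefore assume that $jP\sim jbH$ for some $j\geq1$.

The system $|P|$ has no base points, so $P$ is the zero divisor of a real rational function on $C$. The sum of $j$ distinct nearby real fibres of this function is a reduced divisor in $|jbH|$ consisting of real points. After replacing $j$ by a multiple, it is cut out by a form $s_n$.

Finally let $d$ be a common multiple of the degrees $d_i$ of the $s_i$. In affine coordinates, replace $s_i$ by $\prod_{\nu=1}^{d/d_i}(s_i-c_\nu)$ with distinct small real constants $c_\nu$. The new zero scheme is a disjoint union of small perturbations of the old one.
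\end{proof}

Let $\NN=\{(x,\nu)\in M\times\R^n:\nu\perp T_xM\}$ be the normal bundle, with projection $\phi$ and zero section $\iota$. The map $e(x,\nu)=x+\nu$ is a local diffeomorphism on an open ball bundle $\NN_0$ of small radius. By resolution of singularities, $\NN$ is a Zariski open subset of $V(\R)$ for a smooth geometrically irreducible projective $V\subset\PP^L$ of dimension $n$. After a Veronese embedding, $V(\R)\subset\R^L$.

If $M_\ep\neq\emptyset$, put $O_\ep^+=O_\ep\cap\{\ep_la_l>0\text{ for }l\leq p\}$. This subset of $X$ is non-empty, and convex in the chart. If $M_\ep=\emptyset$, put $O_\ep^+=X$. By Lemma \ref{ci} we can fix an $n$-tuple $s^*$ of forms of degree $d>2n$ whose zeros on $V$ are simple and real, lie in $\phi^{-1}(X)$, and include a point
\[
v_\ep\in\NN_0\cap\phi^{-1}(O_\ep^+)\quad\text{for each }\ep.
\]

\subsection{A retraction of the model}

Call $z=(y,\lambda)$ \emph{admissible} if $\lambda_i^2\geq U_0(z)/2$ for all $i$. Every point of $K$ is admissible.

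\begin{lem}\label{r0}
There are a smooth map $r_0$ from a neighbourhood of $K$ in $\R^{n+J}$ to $\NN_0$ and a constant $c>0$ such that
\begin{enumerate}
\item $r_0(x,a(x))=\iota(x)$ for $x\in M$,
\item $r_0=v_\ep$ near $K_\ep\cap\{t\geq1\}$,
\item $|a_l(\phi(r_0(z)))|\geq c\sqrt{U_0(z)}$ for $l\leq p$ and all admissible $z$ in the neighbourhood.
\end{enumerate}
\end{lem}
\begin{proof}
By transversality there are smooth vector fields $\xi_1,\dots,\xi_p$ on $M$ with $da_l(\xi_{l'})=\delta_{ll'}$ wherever $a_l=0$. Let $\pi$ be the nearest point retraction onto $M$. Near $\Delta$ put
\[
r_1(y,\lambda)=\pi\Big(\pi(y)+\sum_{l\leq p}\big(\lambda_l-a_l(\pi(y))\big)\xi_l(\pi(y))\Big).
\]
The function $a_l\circ r_1-\lambda_l$ vanishes on $\Delta$, and so does its differential at the points of $\Delta$ where $a_l=0$. Hence
\begin{equation}\label{side}
|a_l(r_1(z))-\lambda_l|\leq|\lambda_l|/2\quad\text{for admissible $z$ close to $\Delta$.}
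\end{equation}
In particular $r_1$ sends the points of $K_\ep\setminus\Delta$ close to $\Delta$ into $O_\ep^+$.

Let $0\leq\chi\leq1$ be a smooth function equal to $1$ near $\Delta$ and supported in a sufficiently small neighbourhood of $\Delta$. If $M_\ep\neq\emptyset$, identify $\NN_0\cap\phi^{-1}(O_\ep)$ with the product of a cube and a ball by means of an orthonormal frame. In these coordinates put $r_0=\chi\,\iota\circ r_1+(1-\chi)v_\ep$ near $K_\ep\setminus\Delta$. If $M_\ep=\emptyset$, put $r_0=v_\ep$ near $K_\ep$. Near $\Delta$ put $r_0=\iota\circ r_1$.

The sheets are disjoint outside $\Delta$, so these formulas define a smooth map near $K$. By convexity, $\phi\circ r_0$ maps $K_\ep\setminus\Delta$ into $O_\ep^+$. Property 3 follows from \eqref{side} near $\Delta$, and from compactness elsewhere.
\end{proof}

\begin{prop}\label{family}
There are a closed subscheme $Z\subset\bar\Gamma\times V$ and an analytic map $r$ from a neighbourhood of $K$ in $\R^{n+J}$ to $\NN$ with the following properties.
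\begin{enumerate}
\item The morphism $t:Z\to\PP^1_S$ is finite and flat, of degree $\delta$ say.
\item Near the graph of $r|_K$, the complex analytic space of $Z$ is the graph of $r$ over $\Gamma$. In particular $Z\to\bar\Gamma$ is \'etale there.
\item $r(x,a(x))=\iota(x)$ for $x\in M$, and $\phi(r(z))\in X$ for admissible $z\notin\Delta$.
\item For $(y,\tau)\in B\times[1,2]$ the fibre of $Z$ consists of $\delta$ distinct real points, whose $V$-coordinates lie in $\phi^{-1}(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal P$ be the space of polynomials of degree at most $d$ on $\R^L$, identified with forms of degree $d$. For $z$ near $K$ consider the conditions
\[
s(r_0(z))=0,\qquad d(s|_V)=de\ \text{ at }r_0(z)
\]
on $s\in\mathcal P^n$. They are affine in $s$, and locally they have solutions smooth in $z$. Near $K_\ep\cap\{t\geq1\}$ they are satisfied by $L_\ep s^*$ for a constant matrix $L_\ep\in GL_n(\R)$. A partition of unity gives a smooth solution $s_z$ which equals $L_\ep s^*$ on these sets.

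Extend $\iota$ to a regular map $\R^n\to\R^L$ and write $s_z(v)=\sum_{|\beta|\leq d}s_\beta(z)(v-\iota(y))^\beta$. The coefficient $s_0$ vanishes on $\Delta$. It is therefore a combination, with smooth coefficients, of the $\lambda_i-a_i$ and of generators of $\I(M)$. Approximate these coefficients, and the $s_\beta$ with $\beta\neq0$, by polynomials in the $\CC^1$ norm on a compact neighbourhood of $K$. The new $s$ has coefficients in $\Lambda[\lambda]$ and still satisfies $s_{(x,a(x))}(\iota(x))=0$. Homogenise it in $\lambda$ to some degree $b\geq1$ with a variable $\lambda_0$, and add the term
\[
\sum_{j=0}^J\lambda_j^b\sum_{0<|\beta|\leq d}c_{j\beta}(v-\iota(y))^\beta,\qquad c_{j\beta}\in\R^n.
\]

We claim that for generic $c$ the tuple $s_z$ has finitely many zeros on $V(\C)$ at every complex point $z$ of $\bar\Gamma$. Vanishing on a given irreducible variety of positive dimension imposes at least $d+1$ conditions on a form of degree $d$. Choosing the $n$ forms one after another, we see that the tuples with infinitely many zeros have codimension at least $d+1$ in $\mathcal P^n\otimes\C$. For fixed $z$, the map $c\mapsto s_z$ is an affine surjection onto an affine subspace of codimension $n$. So the bad complex $c$ have codimension at least $d+1-n>n+1=\dim\bar\Gamma$. The claim follows.

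Fix a small generic real $c$ and put $Z=\{s=0\}$. In $\PP^1_S\times\PP^J\times V$ this scheme is locally cut out by $J+n$ equations, and its fibres over $\PP^1_S$ are finite. Hence it is finite and flat over $\PP^1_S$.

The implicit function theorem gives a simple zero $r(z)$ of $s_z$ which is analytic in $z$, is $\CC^1$-close to $r_0$, and equals $r_0$ on $\Delta$. This proves property 2. It also shows that $|r-r_0|$ is bounded by an arbitrarily small multiple of $\sqrt{U_0}$, so property 3 follows from Lemma \ref{r0}. Property 4 holds because $s_z$ is close to $L_\ep s^*$ on $K_\ep\cap\{t\geq1\}$.
\end{proof}

\section{A covering with real fibres}\label{moving}

Let $Z_y$ be the curve over $y\in B$, and let $F_{y,\tau}$ be the divisor $\{t=\tau\}$ on it. Over a complex neighbourhood of $B\times[0,2]$ the graph of $r$ is open and closed in $Z$. So for real $(y,\tau)$ in that neighbourhood we have a decomposition into disjoint Cartier divisors
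\[
F_{y,\tau}=G_{y,\tau}+R_{y,\tau},
\]
where $G_{y,\tau}\cong\Gamma_{y,\tau}$ is the part on the graph. The algebras $\OO(G_{y,\tau})$ and $\OO(R_{y,\tau})$ form smooth real vector bundles. We want to keep $G_{y,0}$ and get rid of $R_{y,0}$, which may contain non-real points.

Write $\OO(\mu)$ for the pull-back of $\OO_{\PP^1}(\mu)$ by $t$, and regard its sections as functions on $\{t\neq\infty\}$. By Serre's vanishing theorem and the theorem on cohomology and base change \cite[III.5 and III.12]{Hartshorne}, there is $l\geq1$ with the following property. For $\mu\geq l$, the first cohomology of $\OO(\mu)$ vanishes on $Z$ and on every $Z_y$, and
\[
\HH_\mu=H^0(Z,\OO(\mu))
\]
is a finitely generated projective $\Lambda$-module with fibres $H^0(Z_y,\OO(\mu))$. These fibres thus form a vector bundle over $B$. For $\mu>l$ they surject onto $\OO(F_{y,\tau})$.

By flatness, a section of $\OO(\mu)$ on $Z_y$ without zeros over $t=\infty$ is not a zero divisor, and its zero scheme has length $\mu\delta$.

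\subsection{A smooth family of divisors}

\begin{prop}\label{smooth}
For some $\mu>l$ there is a family $\sigma_y\in H^0(Z_y,\OO(\mu))$, smooth in $y\in B$, whose zero scheme is $G_{y,0}$ together with simple real points over $1\leq t<2$.
\end{prop}
\begin{proof}
Choose strictly increasing affine functions $\theta_1,\dots,\theta_l:[0,1]\to(1,2)$ with disjoint images, and put $P_\tau(t)=\prod_i(t-\theta_i(\tau))$. For $y\in B$, $\tau\in[0,1]$ and small real $h$, consider the restriction map
\[
H^0(Z_y,\OO(l+1))\longrightarrow\OO(G_{y,\tau-h})\oplus\OO(R_{y,\tau}).
\]
It is a smooth map of vector bundles. It is surjective for $h=0$, hence for all small $h$ by compactness. Let $c_{y,\tau,h}$ be a smooth family of preimages of $(1,0)$. The section
\[
\sigma_{y,\tau,h}=(t-\tau)P_\tau(t)+hP_\tau(\tau-h)\,c_{y,\tau,h}
\]
vanishes on both of the schemes $G_{y,\tau-h}$ and $R_{y,\tau}$.

Over $B\times[1,2]$ the space $Z$ is a trivial covering with $\delta$ real sheets. For $h=0$ our section has a simple zero on each sheet at each $t=\theta_i(\tau)$, and no zeros over $t=\infty$. For small $h$ it still has no zeros over $t=\infty$, and on the $\nu$-th sheet it has a simple real zero at $t=\theta_{i\nu}(y,\tau,h)$. Here $\theta_{i\nu}$ is smooth and $\theta_{i\nu}(y,\tau,0)=\theta_i(\tau)$. Let $\Theta_{y,\tau,h}$ be the sum of these $l\delta$ points. We have found zeros of total length $(l+1)\delta$, so
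\[
\operatorname{div}\sigma_{y,\tau,h}=G_{y,\tau-h}+R_{y,\tau}+\Theta_{y,\tau,h}.
\]
For small $h$ we have $\partial_\tau\theta_{i\nu}>0$, and the values of $\theta_{i\nu}$ for different $i$ lie in disjoint subintervals of $(1,2)$. So, for fixed $y$ and $h$, the divisors $\Theta_{y,\tau,h}$ with different $\tau$ are disjoint.

Now take $h=1/N$ with $N$ large and define
\[
\sigma_y=\prod_{j=1}^N\sigma_{y,jh,h}\Big/\prod_{j=1}^{N-1}(t-jh).
\]
Since $G_{y,jh}+R_{y,jh}=F_{y,jh}$, the divisors telescope. Thus $\sigma_y$ is a regular section of $\OO(Nl+1)$, and
\[
\operatorname{div}\sigma_y=G_{y,0}+R_{y,1}+\sum_{j=1}^N\Theta_{y,jh,h}.
\]
The divisor $R_{y,1}$ consists of simple real points by Proposition \ref{family}. The family $\sigma_y$ is smooth in $y$, because multiplication by the denominator is an injective map of vector bundles.
\end{proof}

\subsection{An algebraic family of divisors}

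The divisor $G_{y,0}$ may have multiple points over $\Delta$, and an arbitrary approximation of $\sigma$ could make them non-real. We therefore approximate with interpolation along $\Delta$.

Let $A$ be the ring of the affine scheme $Z\setminus\{t=\infty\}$. Identify $\Delta$ with its lift $\{(x,a(x),\iota(x))\}$ to $Z$, and let $\mathfrak a$ be the kernel of the corresponding surjection $A\to\RR(M)$. On $Z\cap\mathbb A_S^{J+L}$ an element of $A$ is represented by a polynomial in $(\lambda,v)$ over $\Lambda$. Substituting $v=r(z)$ turns it into an analytic function near $K$ in $\R^{n+J}$. For an element of $\mathfrak a^j$ this function can be chosen to vanish to order at least $j$ on $\Delta$. We use such representatives without further comment. Put $K_0=K\cap\{t=0\}$.

\begin{prop}\label{algebraic}
There is $\tilde\sigma\in A$ such that $\A=A/(\tilde\sigma)$ is finite and flat over $\Lambda$, and $W=\Spec\A$ has the following properties.
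\begin{enumerate}
\item At the real points of the graph of $r|_\Gamma$ near $K_0$ we have $\tilde\sigma=g\cdot(u-U)$. Here $g$ is smooth and nowhere zero, and $U$ satisfies the assumptions of Lemma \ref{symbols}.
\item For $y\in B$, all points of the fibre $W_y$ are real. They are the points $(z_\ep(y),r(z_\ep(y)))$ given by Lemma \ref{sheets} for this $U$, which lie in the region of part 1, together with some simple points depending continuously on $y$. At the latter points $t>\frac12$, the map $Z\to\bar\Gamma$ is \'etale, and the $V$-coordinate lies in $\phi^{-1}(X)$.
\item $t\in\mathfrak a^3\A$.
\end{enumerate}
\end{prop}
\begin{proof}
The restriction of $\sigma_y$ to $F_{y,0}$ lies in the summand $\OO(R_{y,0})$. Since $R_{y,0}$ misses $\Delta$, generators $b_1,\dots,b_q$ of $\mathfrak a^3$ generate the unit ideal of this summand. So $(\beta_i)\mapsto\sum b_i\beta_i$ is a surjective map of smooth bundles $\OO(R_{y,0})^q\to\OO(R_{y,0})$. It follows that $\sigma|_{t=0}$ is a $\CC^\infty(B)$-linear combination of elements of the image of $\mathfrak a^3$ in $A/tA$. Using the split exact sequence
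\[
0\to\HH_{\mu-1}\xrightarrow{\ t\ }\HH_\mu\to A/tA\to0
\]
we obtain a finite sum
\[
\sigma=\sum c_i\varsigma_i,\qquad c_i\in\CC^\infty(B),\quad \varsigma_i=tg_i+h_i\in\HH_\mu,\quad g_i\in A,\quad h_i\in\mathfrak a^3 .
\]
Let $\tilde c_i$ be polynomials uniformly close to $c_i$ on $B$, and put $\tilde\sigma=\sum\tilde c_i\varsigma_i$. This section has no zeros over $t=\infty$, so $W$ is finite and flat of degree $\mu\delta$ over $S$.

\emph{Part 1.} Expand the restriction of $\sigma_y$ to $G_{y,\tau}\cong\Gamma_{y,\tau}$ in the square-free monomials in $\lambda$. The coefficients are smooth in $(y,\tau)$ and vanish for $\tau=0$. So $\sigma=tg^0$ on the graph, with $g^0$ smooth near $K_0$. The function $g^0$ has no zeros on $K_0$, because there $\operatorname{div}\sigma_y$ is exactly $G_{y,0}$. Therefore
\[
\tilde\sigma=g\cdot(t-\eta),\qquad g=g^0+\sum(\tilde c_i-c_i)g_i,\qquad \eta=-\frac1g\sum(\tilde c_i-c_i)h_i .
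\]
Multiply $\eta$ by a fixed cut-off function equal to $1$ near $K_0$, and put $U=U_0+\eta$. The $h_i$ vanish to order three on $\Delta$. Hence $\eta/U_0$ and $\nabla_\lambda\eta/\sqrt{U_0}$ tend uniformly to zero as $\tilde c_i\to c_i$. For a close approximation, $U$ satisfies the assumptions of Lemma \ref{symbols} and $g$ has no zeros near $K_0$.

\emph{Part 2.} For a close approximation the points $z_\ep(y)$ lie close to $K_0$, so they give zeros of $\tilde\sigma$. The $\mu\delta-2^J$ simple real zeros of $\sigma_y$ over $1\leq t<2$ persist, and they have the stated properties by Proposition \ref{family}. For $y\notin M$ we have thus found $\mu\delta$ distinct points, which is the whole fibre. For $y\in M$ every point of $W_y$ is a limit of such points, by flatness.

\emph{Part 3.} Put $g'=\sum\tilde c_ig_i\in A$, so that $\tilde\sigma-tg'\in\mathfrak a^3$. At a point of $\Delta$ where no $a_i$ vanishes, $u$ is a local parameter on $Z_y$, and both $g$ and $g'$ equal $d\tilde\sigma/du$. Such points are dense in $\Delta$, so $g'=g\neq0$ on all of $\Delta$. Thus $g'$ is invertible modulo $\mathfrak a^3$, and $t\in\mathfrak a^3\A$.
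\end{proof}

\section{The weights}\label{weights}

All closed points of $W$ are real. On the compact set $W(\R)$ we have $u\geq U_0/2\geq Q/2$, and $u$ vanishes exactly on $\Delta$. Let $\mathfrak n\subset\A$ be the ideal generated by the $\lambda_i-a_i$. It contains $u$.

\begin{lem}\label{H}
There is $H\in\mathfrak n\cap\I(M)^2\A$ with $H\geq Q/2$ on $W(\R)$.
\end{lem}
\begin{proof}
We have $\mathfrak a\A=\mathfrak n+\I(M)\A$. Indeed, outside $\Delta$ both sides are locally the unit ideal, and at points of $\Delta$ they agree because $Z\to\bar\Gamma$ is \'etale. Since $t\equiv-Q$ modulo $\mathfrak n$, Proposition \ref{algebraic} gives $H'\in\I(M)^3\A$ with $Q+H'\in\mathfrak n$. On $W(\R)$ we have $|H'|\leq CQ^{3/2}\leq Q/2+C^2uQ$ for some $C$. Take $H=Q+H'+C^2uQ$.
\end{proof}

At points of $W(\R)\setminus\Delta$ all $\lambda_i$ are non-zero, so $u$ is a local parameter on $Z_y$. Let $\dot\sigma=d\tilde\sigma/du$. It is regular at these points. It is non-zero at the simple points with $t>\frac12$, and on the sheets $z_\ep$ it equals $g\kappa$, with $\kappa$ as in Lemma \ref{sheets}. Hence $W\to S$ is \'etale outside $\Delta$, and the sign of $\dot\sigma$ extends to a locally constant function on $W(\R)$. By the Stone--Weierstrass theorem there is $\Xi\in\A$ which has this sign everywhere on $W(\R)$. Define
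\begin{equation}\label{w}
w=\frac{\Xi}{\dot\sigma}\cdot\frac Hu\cdot\prod_{i=1}^J\frac{\lambda_i+a_i}{2\lambda_i}\qquad\text{on }W(\R)\setminus\Delta .
\end{equation}
Since $|a_i|\leq|\lambda_i|$, we have $w\geq0$. By Lemma \ref{symbols}, the value $w_\ep(y)$ of $w$ on the sheet $z_\ep$ satisfies
\begin{equation}\label{wbound}
|\partial^\alpha w_\ep|\leq C_\alpha\varrho_\ep^{-|\alpha|}.
\end{equation}

We also write $\phi$ for the composite map $W(\R)\to\NN\to M$. The points $z_\ep(y)$ are admissible, so $\phi$ maps $W(\R)\setminus\Delta$ into $X$. For $f\in\CC^0(X)$ and $y\in B\setminus M$ put
\[
Tf(y)=\sum_{\zeta\in W_y}w(\zeta)f(\phi(\zeta)).
\]

\begin{obs}\label{lower}
The function $T1$ is bounded below by a positive constant.
\end{obs}
\begin{proof}
Given $y$, choose $\ep$ with $\ep_ia_i(y)\geq0$ for all $i$. At $z_\ep(y)$ we have $|\lambda_i-a_i|\leq\sqrt u$, so $u\leq2U_0\leq2Q+u/8$. Thus $H/u\geq1/6$. The product in \eqref{w} is at least $2^{-J}$ there, and $\Xi/\dot\sigma$ is bounded below by a positive constant.
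\end{proof}

\begin{prop}\label{Ck}
Let $k<\infty$. For $f\in\CC^k(X)$ the function $Tf$ extends to a $\CC^k$ function on $(\operatorname{int}B)\setminus D$, and $T$ is continuous in the $\CC^k$ topologies. If $f$ is analytic, so is $Tf$.
\end{prop}
\begin{proof}
We work near a point $y_0\in(\operatorname{int}B)\setminus D$. A point of $W_{y_0}\setminus\Delta$ contributes an analytic function times the composition of $f$ with an analytic map. So we may assume $y_0\in X$, and consider only the contribution of $z_0=(y_0,a(y_0))$. It equals $T_0(f\circ\phi\circ r)$, where for a function $F$ near $z_0$ in $\R^{n+J}$ we put
\[
T_0F(y)=\sum_{\ep:\ z_\ep(y_0)=z_0}w_\ep(y)F(z_\ep(y)).
\]

\emph{Analytic functions.} Near $z_0$, the complex analytic space of $W$ is given in the variables $(y,\lambda,u)$ by
\[
\lambda_i^2-a_i^2-u=0\quad(1\leq i\leq J),\qquad \tilde\sigma(y,\lambda,r(y,\lambda))=0.
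\]
The Jacobian of this system in $(\lambda,u)$ is $\dot\sigma\prod_i2\lambda_i$. Write $H=\sum_jb_j(\lambda_j-a_j)$ with $b_j\in\A$. Then $w$ times the Jacobian equals
\[
\Xi\sum_jb_j\prod_{i\neq j}(\lambda_i+a_i),
\]
which is holomorphic. For real $y$ all solutions near $z_0$ are real, so Lemma \ref{residue} shows that $T_0F$ is analytic near $y_0$ whenever $F$ is analytic.

\emph{Functions of class $\CC^k$.} Let $F$ be of class $\CC^k$ on a small closed ball about $z_0$, and let $\omega$ be the modulus of continuity of its derivatives of order $k$. For $y_1$ near $y_0$, let $P_{y_1}$ be the Taylor polynomial of $F$ of order $k$ at $(y_1,a(y_1))$. For $y_1\notin M$ and $|\alpha|\leq k$ we have
\[
\partial^\alpha T_0F(y_1)=(\partial^\alpha T_0P_{y_1})(y_1)+\sum_\ep R_{\ep,\alpha}(y_1),
\]
where
\[
R_{\ep,\alpha}(y_1)=\partial^\alpha\big[w_\ep\cdot(F-P_{y_1})\circ z_\ep\big](y_1).
\]
By the analytic case applied to monomials, the first term is a linear combination of the derivatives of $F$ of order at most $k$ at $(y_1,a(y_1))$. Its coefficients are analytic in $y_1$ and independent of $F$.

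The function $R_{\ep,\alpha}$ is defined and continuous wherever $\varrho_\ep>0$. The distance from $z_\ep(y_1)$ to $(y_1,a(y_1))$ is at most $C\varrho_\ep(y_1)$. So the derivatives of $F-P_{y_1}$ of order $i\leq k$ at $z_\ep(y_1)$ are bounded by $C\varrho_\ep^{k-i}\omega(C\varrho_\ep)$. Lemma \ref{symbols}, inequality \eqref{wbound} and the chain rule give
\[
|R_{\ep,\alpha}|\leq C\varrho_\ep^{k-|\alpha|}\,\omega(C\varrho_\ep).
\]
Therefore $R_{\ep,\alpha}$ extends continuously by zero to $\{\varrho_\ep=0\}$.

Thus all derivatives of $T_0F$ of order at most $k$ extend continuously across $M$, and they are bounded by $C\|F\|_{\CC^k}$ on a fixed neighbourhood of $y_0$. As $M$ is a submanifold of positive codimension, $T_0F$ is of class $\CC^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Put $Ef=Tf/T1$. By Observation \ref{lower} and Proposition \ref{Ck}, the operator $E$ has property 2 of Theorem \ref{thmA}.

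Let $y\to y_0\in X$ with $y\notin M$. On the branches of $W$ tending to $\Delta$, the weights are bounded and $f\circ\phi$ tends to $f(y_0)$. On the other branches the weights tend to zero, because $H\in\I(M)^2\A$. Hence $T(f-f(y_0))(y)\to0$, that is, $Ef(y_0)=f(y_0)$.

Let the nodes $x_j:B\to M$ be the images under $\phi$ of the $\mu\delta$ continuous branches described in Proposition \ref{algebraic}. If a branch lies in $\Delta$ over $y$, then $x_j(y)=y$; otherwise $x_j(y)\in X$. Outside $M$, property 3 holds with the weights $w/T1$. At $y\in X$ at least one branch lies in $\Delta$, and we give one such branch the weight $1$.

Finally let $f\in\RR^0(X)$. By Lemma \ref{strata}, the function $w\cdot(f\circ\phi)$ is generically rational on each component of $W$. By Observation \ref{trace} both $Tf$ and $T1$ are rational, and hence so is $Ef$.
\end{proof}

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}}\label{singular}

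As in \cite{KN}, the singular case for $k=0$ is handled one stratum at a time.

\begin{proof}[Proof of Theorem \ref{thmB}]
We use Noetherian induction on $X$. If $X$ is non-singular, Theorem \ref{thmA} applies. Otherwise let $\Sigma\subsetneq X$ be its singular locus, and let $E_\Sigma$ be an operator for $\Sigma$. Choose a polynomial $h\geq0$ with zero set $\Sigma$. The map $y\mapsto(y,1/h(y))$ embeds $Y=\R^m\setminus\Sigma$ as a closed subvariety of $\R^{m+1}$.

Let $E^\circ$ be the operator of Theorem \ref{thmA} for $X\setminus\Sigma\subset Y$. Choose it to satisfy \eqref{proper} with $\rho(y)=|y|^2$, so that its nodes $x_j(y)$ stay bounded in $\R^m$ when $y$ does. The function
\[
\gamma(y)=\sum_jw_j(y)|x_j(y)-y|^2=E^\circ(|x|^2)(y)-2\langle y,E^\circ(x)(y)\rangle+|y|^2
\]
is regular and non-negative on $Y$, and it vanishes on $X\setminus\Sigma$. Put $\chi=h/(h+\gamma)$ and define
\[
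Ef=\chi E^\circ f+(1-\chi)E_\Sigma f\ \text{ on }Y,\qquad Ef=f\ \text{ on }\Sigma .
\]
This operator is linear and positive, $E1=1$, and $Ef|_X=f$. The values of $Ef$ on a bounded set depend only on the values of $f$ on a bounded set. If $f$ is hereditarily rational, then $Ef$ is rational on $Y$.

It remains to check that $Ef$ is continuous at each $b\in\Sigma$. For $y\in Y$ near $b$, the nodes lie in a fixed compact subset of $X$. Given $\epsilon>0$, on this subset we have $|f(x)-f(b)|\leq\epsilon+C|x-b|^2$ for some $C$. Since $\chi\gamma\leq h$, it follows that
\[
\chi(y)\,|E^\circ f(y)-f(b)|\leq\epsilon+2C\big(h(y)+|y-b|^2\big).
\]
Together with the continuity of $E_\Sigma f$, this gives $Ef(y)\to f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The curve is the graph of the $\CC^k$ function $x^{k+1/3}$, and it is parametrised by $(x,y)=(t^3,t^{3k+1})$. Put
\[
g(t)=\frac{t^{6k}}{(1+t^2)^{6k}},\qquad G(x)=g(x^{1/3}).
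\]
The function $G$ is of class $\CC^k$ on $\R$, with bounded derivatives. For $\epsilon>0$ let
\[
f_\epsilon=G(x/\epsilon^3)=\frac{(\epsilon t)^{6k}(t^4-\epsilon^2t^2+\epsilon^4)^{6k}}{(x^2+\epsilon^6)^{6k}}.
\]
Every integer $\geq6k$ lies in the semigroup generated by $3$ and $3k+1$. So the numerator is a polynomial in $x,y,\epsilon$, and $f_\epsilon\in\RR(X)$.

Suppose that a continuous linear extension operator $E$ exists, and put $L_\epsilon(x)=Ef_\epsilon(x,0)$. For $\epsilon\leq1$, continuity gives $|\partial_yEf_\epsilon|\leq C\epsilon^{-3k}$ on $[-1,1]^2$. By the mean value theorem,
\begin{equation}\label{limit}
|L_\epsilon(\epsilon^3x)-G(x)|\leq C\epsilon^{-3k}\epsilon^{3k+1}=C\epsilon\qquad\text{for }|x|\leq1.
\end{equation}

By Lemma \ref{strata} each $L_\epsilon$ is rational. So there is $d$ such that, for uncountably many $\epsilon$, the $2d+2$ functions
\[
x^j,\quad x^jL_\epsilon(x)\qquad(0\leq j\leq d)
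\]
are linearly dependent. Linear dependence means that the determinant of their values at any $2d+2$ points vanishes. For fixed $x$, the value $L_\epsilon(x)$ is analytic in $\epsilon$. Indeed, the functional $f\mapsto Ef(x,0)$ is bounded by the norm of some $\CC^k([-R,R])$, and $\epsilon\mapsto f_\epsilon$ is an analytic map into that space. The determinants therefore vanish for all $\epsilon>0$.

Rescaling and using \eqref{limit}, we find that the functions $x^j$ and $x^jG(x)$ are linearly dependent on $[-1,1]$. Hence $g\in\R(t^3)$. This is impossible, because the set $\{i,-i\}$ of poles of $g$ is not invariant under multiplication by the cube roots of unity.
\end{proof}

\section{Discussion}

The operator of Theorem \ref{thmA} cannot in general be multiplicative. A multiplicative one would be composition with a continuous retraction $Y\to X$, which does not exist for a circle in the plane. So more than one node is needed. Our construction uses a very large number of them and gives no effective bound.

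\begin{que}
Can the number $N$ in Theorem \ref{thmA} be bounded in terms of the number of variables and the degrees of equations of $X$?
\end{que}

Theorem \ref{thmC} shows that for $k\geq1$ non-singularity cannot simply be dropped, even for $\CC^k$ submanifolds. It does not rule out positive results for particular singularities, and we leave their classification open.

\begin{que}
For a fixed $k\geq1$, which singular varieties $X\subset\R^m$ admit a linear right inverse of the restriction map $\RR^k(\R^m)\to\RR^k(\R^m)|_X$ that is continuous for the topology induced from the quotient $\CC^k(\R^m)|_X$?
\end{que}

\end{document}
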